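# The critical group velocity of a domain wall between single-mode and bimodal states for inhomogeneities of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two coupled nonlinear diffusion (NLD) equations with opposite group velocities and a cross-coupling $g(x)\ge0$ that decreases through 1. For a weak step in $g$, van Hecke and Malomed found a necessary condition for a stationary domain wall (DW) between the single-mode and bimodal states, and suggested that it might hold beyond perturbation theory. We prove that it is necessary and sufficient in the full equations, for every monotone $g$ of any strength. As in their analysis of the threshold, the minority mode is advected towards the bimodal side and nowhere exceeds the majority mode. Throughout the subcritical range, the DW that grows from a small seed is spectrally stable and undergoes no Hopf bifurcation. Close to the threshold the DW is unique and exponentially stable, and we determine its diverging position up to a bounded error.

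## I. Introduction

Counter-propagating waves near their onset are governed by coupled Ginzburg-Landau equations [1]. One wave suppresses the other when the cross-coupling exceeds 1, and the two coexist when it is below 1. A coupling that passes through 1 in space therefore creates a domain wall. Van Hecke and Malomed [2] studied this wall in the NLD equations

$$
\begin{aligned}
\partial_tA+c\,\partial_xA&=A+\partial_x^2A-(A^2+g(x)B^2)A,\\
\partial_tB-c\,\partial_xB&=B+\partial_x^2B-(B^2+g(x)A^2)B.
\end{aligned}\tag{1}
$$

We assume only that $g$ is nonincreasing, with finite limits $g_\pm=g(\pm\infty)$ such that

$$g_->1>g_+\ge0.\tag{2}$$

We take $c\le0$, the sign for which the transition of Ref. [2] occurs. By a DW we mean a stationary solution with

$$0<B\le A,\qquad (A,B)(-\infty)=(1,0),\qquad (A,B)(+\infty)=(a,a),\tag{3}$$

where $a=(1+g_+)^{-1/2}$. In terms of $\chi=\tan^{-1}(B/A)$, these are the orbits that go from $0$ to $\pi/4$ without leaving that interval.

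In Ref. [2], the stationary problem was reduced to one equation for $\chi$ by assuming $|g-1|\ll1$. When $g$ is a step, the reduced equation loses its DW at

$$c_{\rm crit}=-2\sqrt{1-g_+}.\tag{4}$$

The eigenvalues of the single-mode fixed point suggested that this value might survive for strong inhomogeneities, but the question was left open. Simulations also indicated a Hopf bifurcation a few percent before $c_{\rm crit}$.

Here we work with the full equations. Section II collects exact identities and bounds. In Sec. III we prove that a DW exists if and only if $c>c_{\rm crit}$. In Sec. IV we show that a small seed of $B$ grows into a DW that has no unstable spectrum and no nonzero imaginary eigenvalue. In Sec. V we locate the DW near the threshold and prove that it is unique and exponentially stable there.

The value (4) marks the change from absolute to convective instability of the single-mode state at $g=g_+$. Such a linear criterion need not give the nonlinear threshold. For one real amplitude, Couairon and Chomaz [3] showed that steady states can persist in the convective regime. They also found an inverse square-root law for the front position when the two thresholds coincide. Related results for one amplitude with a parameter jump or ramp are given in Refs. [4–6]. For two amplitudes with constant coupling, sources and sinks between single-mode states were studied in Refs. [7,8], and variational walls in Ref. [9].

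Whether the linear criterion is exact is a delicate question for competing species, even in a homogeneous medium [10,11]. The usual argument requires that the nonlinearity never raise the growth rate of the invader, which here means $B^2\ge g(1-A^2)$. This is not available, because $B$ gains by depleting $A$. Moreover, lowering $g$ helps both modes, so a DW cannot be compared directly with a homogeneous front. The new ingredients that overcome these obstacles are the two estimates of Sec. III A and the reflection argument of Sec. III B. The comparison methods [12] and the sliding method [13] used later are standard.

## II. Stationary states

### A. Exact equations

Set $v=-c=2\lambda$, $P=A^2$ and $Q=B^2$. Stationary states satisfy

$$A''+vA'+A(1-P-gQ)=0,\qquad B''-vB'+B(1-Q-gP)=0.\tag{5}$$

We allow $g$ to jump and take it left-continuous. Solutions have Lipschitz first derivatives, and at a jump Eq. (5) holds for the second derivatives from the left.

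For positive solutions define

$$r=B/A,\quad m=AB,\quad z=r'/r,\quad s=m'/m,\quad J=m(v-z).$$

Thus $J=vAB-(AB'-A'B)$, and differentiation gives

$$J'=(1-g)P^2r(1-r^2),\tag{6a}$$

$$z'=(v-z)s-(1-g)(P-Q),\tag{6b}$$

$$s'=(1+g)(P+Q)-2+\tfrac12\left(v^2-J^2/m^2-s^2\right).\tag{6c}$$

Putting $P+Q=1$ in Eq. (6a) recovers the reduced equation of Ref. [2]. We also use $\beta=Be^{-\lambda x}$, which obeys

$$\beta''=(\lambda^2-1+Q+gP)\beta.\tag{7}$$

Throughout, $x_-$ is a fixed point with $g(x_-)>1$, and $C$ denotes various constants.

### B. Elementary bounds

**(a)** By the maximum principle, bounded positive solutions have $A,B\le1$. At a minimum of $A$ we have $P+gQ\ge1$, so a DW satisfies $P\ge1/(1+g_-)$.

**(b)** If $w>0$ and $w''\pm vw'\le Cw$ on the whole line, then $|w'/w|$ is bounded in terms of $C$ and $v$. Indeed, $y=w'/w$ obeys $y'\le C+v|y|-y^2$, so a large $|y|$ would blow up in one direction. In particular, $A'/A$, $B'/B$, $z$ and $s$ are bounded, and $J\to0$ wherever $B\to0$.

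**(c)** Suppose that $0<B\le A\le1$, $\inf A>0$ and $A'(x_1)<0$. Then

$$P(x_1)>1/(1+g(x_1)).$$

Otherwise $1-P-gQ\ge1-(1+g(x_1))P>0$ for $x>x_1$ as long as $A$ decreases. Then $e^{vx}A'$ decreases, so $A$ decreases forever. Since $\inf A>0$, the quantity $A''+vA'$ eventually stays below a negative constant, which is impossible for a bounded solution.

**(d)** If $g\equiv g_+$, the only bounded solution with $\inf A,\inf B>0$ is $(a,a)$. The maximum principle gives

$$\sup P+g_+\inf Q\le1\le\inf P+g_+\sup Q,$$

and likewise with $P$ and $Q$ exchanged. The oscillation of each is therefore at most $g_+$ times that of the other, so both vanish. Similarly, $B\equiv0$ and $\inf A>0$ imply $A\equiv1$.

## III. The critical group velocity

In this section we prove the main result.

**Theorem 1.** *Assume (2) and $c\le0$. A DW exists if and only if $c>c_{\rm crit}$.*

### A. Absence of domain walls at and beyond $c_{\rm crit}$

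Let $\lambda>0$ and $1-g\le\lambda^2$ everywhere. In this subsection $g\ge0$ may be any bounded nonincreasing function, including a constant. Define

$$G=r-r^3/3,\qquad k=J/G.$$

We show that no solution with $0<B\le A\le1$ and $\inf A>0$ has, for some $x_*$, the properties

$$k\le\lambda\ \text{ near }-\infty,\qquad z\ge\tfrac25\lambda\ \text{ for }x\le x_*,\qquad z(x_*)=\tfrac25\lambda.\tag{8}$$

A DW would have these properties. By Eq. (6a), $J\le0$ for $x\le x_-$, so that $k\le0$ and $z\ge v$ there. Since $r\le1$, the rate $z$ must later come down to $2\lambda/5$.

#### 1. A bound on the amplitude at $x_*$

Since $G'=zr(1-r^2)$, we have

$$k'=\frac{r(1-r^2)}{G}\left[(1-g)P^2-kz\right],\qquad P(v-z)=k\left(1-\frac{r^2}{3}\right).\tag{9}$$

Write $\varphi=z/\lambda$. For $x\le x_*$,

$$P^2\le\varphi\,\max(1,k/\lambda)^2.\tag{10}$$

When $\varphi\ge1$, this follows from $P\le1$. When $2/5\le\varphi<1$, Eq. (9) gives $P\le k/[\lambda(2-\varphi)]$, and we use

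$$\varphi(2-\varphi)^2-1=(\varphi-1)(\varphi^2-3\varphi+1)\ge0.$$

Wherever $k>\lambda$, the bracket in Eq. (9) is therefore at most $\varphi k(k-\lambda)$. Its prefactor lies in $[0,1]$. By Gronwall's inequality, $k\le\lambda$ persists up to $x_*$, and Eq. (10) becomes $P^2\le z/\lambda$.

We mark values at $x_*$ by a star, and set $\theta=(1-g_*)/\lambda^2$ and $\tau=r_*^2$. Because $J(-\infty)=0<J_*$, Eq. (6a) forces $g_*<1$, so $0<\theta\le1$. Monotonicity of $g$ now gives $J'\le\theta\lambda G'$ for $x\le x_*$. Hence $k_*\le\theta\lambda$, that is,

$$P_*\le\tfrac58\,\theta\,(1-\tau/3).\tag{11}$$

The left derivative of $z$ at $x_*$ is nonpositive. Equation (6b) then yields $\frac85\lambda s_*\le\frac58\lambda^2$, so

$$s_*\le\tfrac{25}{64}\lambda<\tfrac25\lambda=z_*.$$

Since $2A'/A=s-z$, we have $A'(x_*)<0$. Bound (c) gives $P_*>1/(2-\theta\lambda^2)$. Together with Eq. (11), this implies

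$$\lambda^2<\frac2\theta-\frac{8}{5\theta^2(1-\tau/3)}\le2-\frac{8}{5(1-\tau/3)}\le\frac25-\frac{8\tau}{15}.\tag{12}$$

The middle step holds because the expression on its left increases with $\theta\in(0,1]$.

Finally, $Q_*=\tau P_*$, so Eqs. (11) and (12) give

$$2P_*+\frac52Q_*+\frac{17}{10}\lambda^2\le\frac{193}{100}+\frac{287}{1200}\tau-\frac{25}{48}\tau^2\le\frac{193}{100}+\frac1{32}<2.\tag{13}$$

#### 2. Collapse of the amplitudes beyond $x_*$

We now show that the amplitudes cannot recover from (13). Consider the largest interval starting at $x_*$ on which $A'<0$ and $m^2<\frac54m_*^2$.

On this interval $m\le P\le P_*$. The function $p\mapsto p+m^2/p$ increases for $p\ge m$, so

$$P+Q\le P_*+m^2/P_*\le P_*+\tfrac54Q_*<1.$$

Since $g<1$, the quantity $e^{vx}A'$ decreases, and $A'$ cannot return to zero.

By Eq. (6a), $J\ge J_*=\frac85\lambda m_*$, and therefore $\frac12(v^2-J^2/m^2)\le\frac{122}{125}\lambda^2$. Equations (6c) and (13) give

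$$s'\le2P_*+\tfrac52Q_*-2+\tfrac{122}{125}\lambda^2<-\tfrac{18}{25}\lambda^2.$$

Integrating twice, with $\xi=\lambda(x-x_*)$, we obtain

$$\ln(m/m_*)\le\tfrac25\xi-\tfrac9{25}\xi^2\le\tfrac19<\tanh^{-1}\tfrac19=\tfrac12\ln\tfrac54.$$

Thus $m^2$ cannot reach $\frac54m_*^2$ either, and the interval is infinite. But then $s\to-\infty$, contrary to (b). This rules out (8), and with it every DW for $c\le c_{\rm crit}$.

### B. Existence for subcritical group velocity

Now let $0\le\lambda^2<1-g_+$. The inequality $B\le A$ is not preserved by the dynamics (1), so we construct the DW by continuation.

#### 1. A finite interval

On $[-L,L]$, for $0\le\sigma\le1$, consider

$$
\begin{gathered}
A''+vA'+\sigma A(1-P-gQ)=0,\qquad B''-vB'+\sigma B(1-Q-gP)=0,\\
A(\pm L)=1,\qquad B(-L)=0,\qquad B(L)=\tfrac12.
\end{gathered}\tag{14}
$$

Among $C^1$ pairs with these boundary values, let $\Omega$ be the open set on which $0<B<A$ in $(-L,L]$, $B'(-L)>0$, and the norm is below a large constant. At $\sigma=0$ the unique solution lies in $\Omega$. By Leray-Schauder continuation, there is a solution in $\Omega$ at $\sigma=1$, provided that no solution lies on $\partial\Omega$ for any $\sigma$.

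A solution in $\overline\Omega$ has $A\le1$ and $B<1$ by the maximum principle, so its $C^1$ norm is bounded independently of $\sigma$. It cannot have $B=B'=0$ anywhere, since $B\not\equiv0$. It remains to exclude an interior point $x_1$ where $A=B$ and $A'=B'$.

The difference $w=A-B\ge0$ satisfies

$$w''+v(A'+B')+\sigma\left[1-A^2-B^2+(g-1)AB\right]w=0.$$

If $v=0$, a double zero gives $w\equiv0$, contrary to the boundary values. If $v>0$, then $w''(x_1)\ge0$ gives $A'(x_1)=B'(x_1)\le0$.

In the latter case we reflect about $x_1$ and exchange the modes:

$$\tilde A(x)=B(2x_1-x),\qquad\tilde B(x)=A(2x_1-x).$$

This pair solves the same differential equations with coupling $g(2x_1-x)$, which is at least $g(x)$ for $x>x_1$.

In the variables $(\ln A,A'/A,\ln B,B'/B)$, the equations form a first-order system. Each right-hand side is nondecreasing in the other three variables and in $g$. At $x_1$, each variable is at most its reflected counterpart. Kamke's comparison theorem [12] preserves these inequalities for $x>x_1$, so $A\le\tilde A$ wherever both are defined there.

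If $x_1\le0$, this gives $A(2x_1+L)\le B(-L)=0$. If $x_1>0$, it gives $1=A(L)\le B(2x_1-L)<1$. Both are impossible, so the continuation succeeds.

#### 2. The infinite line

These solutions satisfy $P\ge1/(1+g_-)$, as in (a). As $L\to\infty$, a subsequence converges locally to a solution of Eq. (5) with $0\le B\le A\le1$. We must identify its two limits.

On the right, choose $\nu,\epsilon_0>0$ and $x_+$ such that

$$1-g(x)-\epsilon_0^2\ge\lambda^2+\nu^2\qquad(x\ge x_+).\tag{15}$$

Wherever $x\ge x_+$ and $B\le\epsilon_0$, Eq. (7) gives $\beta''+\nu^2\beta\le0$. By Sturm comparison, every interval of length $2\pi/\nu$ in $[x_+,L]$ contains a point with $B\ge\epsilon_0$. This property passes to the limit. Hence $B>0$, and (b) gives $\liminf_{x\to\infty}B>0$. Applying (d) to limits of translates, we find $(A,B)\to(a,a)$.

On the left, $J(-L)=-B'(-L)<0$, so $J<0$ on $[-L,x_-]$ by Eq. (6a). On this interval $r'=vr-J/P\ge-J>0$. Where $r\ge1/2$, the positive function $Y=-J/(1-r)$ obeys

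$$Y'\ge\kappa_0+Y^2,\qquad\kappa_0=\frac{3(g(x_-)-1)}{4(1+g_-)^2}.$$

This can hold only over a length of at most $\pi/(2\sqrt{\kappa_0})$, independent of $L$. In the limit, $r$ is therefore monotone for $x\le x_-$, with $r(-\infty)\le1/2$. Since $J$ is bounded, Eq. (6a) forces $r(-\infty)=0$. Then $A\to1$ by (d), which completes the proof of Theorem 1.

### C. The real Ginzburg-Landau equations

Suppose that $A$ and $B$ are complex, with $|A|^2$ and $|B|^2$ in the nonlinear terms. In a stationary state, the currents ${\rm Im}(\bar AA')$ and ${\rm Im}(\bar BB')$ are multiples of $e^{-vx}$ and $e^{vx}$. For $v>0$, boundedness makes them vanish, so the phases are constant. Theorem 1 thus holds for these equations too, with (3) imposed on the moduli.

## IV. Stability of the domain wall

In this section we identify the DW that the dynamics selects and study its spectrum. For $U=(A,B)$, write $U_1\preceq U_2$ when $A_1\ge A_2$ and $B_1\le B_2$. Since $g\ge0$, Eqs. (1) preserve this order among nonnegative solutions [12]. Perturbations $(A-\phi,B+\psi)$ are governed by

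$$
\mathcal L\begin{pmatrix}\phi\\ \psi\end{pmatrix}
=\begin{pmatrix}\phi''+v\phi'\\ \psi''-v\psi'\end{pmatrix}
+\begin{pmatrix}1-3P-gQ&2gm\\ 2gm&1-3Q-gP\end{pmatrix}
\begin{pmatrix}\phi\\ \psi\end{pmatrix}.\tag{16}
$$

**Theorem 2.** *For $c_{\rm crit}<c\le0$ there is a DW $U_{\min}$ such that $U_{\min}\preceq U$ for every bounded positive stationary solution $U$. It attracts, locally uniformly, all continuous initial data with $(1,0)\preceq U(0)\preceq U_{\min}$ and $B(0)\not\equiv0$. At $U_{\min}$, the spectrum of $\mathcal L$ in $L^2$ lies in $\{{\rm Re}\,\mu<0\}\cup\{0\}$.*

### A. The selected state

Let $b$ be proportional to $e^{\lambda x}\sin\nu(x-x_+)$ on $[x_+,x_++\pi/\nu]$ and zero elsewhere, with maximum 1. By Eq. (15), $(1,\epsilon b)$ is a subsolution for $0<\epsilon<\epsilon_0$. The solution $U^\epsilon(t)$ that starts from it increases in time in the order $\preceq$.

Every bounded positive stationary solution lies above $(1,\epsilon b)$. To see this, raise $\epsilon$ from zero. At a first contact of $\epsilon b$ with $B$, Eq. (7) would make $\beta-\epsilon be^{-\lambda x}$ strictly concave near a minimum.

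Theorem 1 supplies a DW that bounds $U^\epsilon(t)$. Hence $U^\epsilon(t)$ converges to a positive stationary solution $U_{\min}$ that lies below all others. In particular, the limit does not depend on $\epsilon$. It inherits $B\le A$ and the limit at $-\infty$ from the DW above it. Its limit at $+\infty$ follows as in Sec. III B 2.

For the initial data in Theorem 2, $B$ is positive at time 1. The solution then lies between some $(1,\epsilon b)$ and $U_{\min}$, and comparison gives the convergence.

### B. Absence of a Hopf bifurcation

The pair $\Psi(t)=(A^\epsilon(t)-A_{\min},\,B_{\min}-B^\epsilon(t))$ is positive. It satisfies $\mathcal L_t\Psi=\partial_t\Psi\le0$, where $\mathcal L_t$ is (16) with the matrix averaged along the segment between the two solutions. Bound (b) applies to each component. We normalize the sum of the components at $x=0$ and let $t\to\infty$ along a subsequence. This gives a nonzero $\Psi\ge0$ with $\mathcal L\Psi\le0$. By the strong maximum principle and the coupling, both components are positive.

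For $|x|\ge R$ with $R$ large, the symmetric matrix in (16) is uniformly negative definite and has negative row sums. The advection terms are skew-adjoint. Thus the spectrum to the right of some line ${\rm Re}\,\mu={\rm const}<0$ consists of isolated eigenvalues.

Let $(\phi,\psi)$ be an eigenfunction with ${\rm Re}\,\mu\ge0$, and put $\Phi=(|\phi|,|\psi|)$. Kato's inequality gives $\mathcal L\Phi\ge({\rm Re}\,\mu)\Phi$.

Take the least $K$ for which $Z=K\Psi-\Phi\ge0$ on $[-R,R]$. Then $\mathcal LZ\le0$. The negative row sums exclude a negative minimum outside this interval, so $Z\ge0$ everywhere. One component vanishes at some point, and hence $Z\equiv0$. It follows that $\Phi>0$, $\mathcal L\Phi=0$ and ${\rm Re}\,\mu=0$.

If $\vartheta_1,\vartheta_2$ are the phases of $\phi,\psi$, the first eigenvalue equation gives

$$0=(\mathcal L\Phi)_1=(\vartheta_1')^2|\phi|+2gm|\psi|\left[1-\cos(\vartheta_1-\vartheta_2)\right],$$

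and the second is analogous. The phases are therefore constant and equal, so $\mu=0$. This proves Theorem 2. It also shows that a zero mode, if present, can be taken positive.

## V. The domain wall close to the threshold

In this section we describe how the DW disappears. Let $u$ solve

$$u''=(g-1+\lambda^2)u,\tag{17}$$

with $u$ positive and decaying near $-\infty$. Let $\ell=\ell(c)$ be its first zero, and put $\omega=\frac12(c_{\rm crit}^2-c^2)^{1/2}$.

**Theorem 3.** *As $c\downarrow c_{\rm crit}$, we have $\ell\to\infty$. For each $\epsilon>0$ there is an $R$ such that, for all $c$ close enough to $c_{\rm crit}$, every DW is within $\epsilon$ of $(1,0)$ for $x\le\ell-R$ and within $\epsilon$ of $(a,a)$ for $x\ge\ell+R$. For $c$ close enough to $c_{\rm crit}$, the DW is unique and exponentially stable against small real $H^1$ perturbations.*

For a step of any height at $x=0$, this places the wall within a bounded distance of

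$$\ell=\frac1\omega\left[\pi-\tan^{-1}\frac{\omega}{\sqrt{g_--1+\lambda^2}}\right]=\frac{2\pi}{\sqrt{c_{\rm crit}^2-c^2}}+O(1).\tag{18}$$

Below, all constants are uniform in the DW and in $c$ near $c_{\rm crit}$. Limits are taken along subsequences as $c\downarrow c_{\rm crit}$.

### A. Position of the domain wall

#### 1. The upstream tail

The coefficient in Eq. (17) decreases to $-\omega^2$. Thus $u$ is first increasing and convex, and then concave up to $\ell$. This fact and Sturm comparison give

$$\frac{u'}{u}\ge-\frac1{\ell-x}\quad(x<\ell),\qquad\frac{u'}{u}\le-\omega\cot\omega(\ell-x)\quad\left(0<\ell-x<\frac\pi\omega\right).\tag{19}$$

Since $u'(x_-)>0$, we obtain $\ell\ge x_-+\pi/(2\omega)\to\infty$.

Let $x_*>x_-$ again be the first point with $z=2\lambda/5$. For $x\le x_*$ we have $B\le r\le e^{2\lambda(x-x_*)/5}$. The function $w=1-A$ obeys

$$w''+vw'-A(1+A)w=-gAQ.$$

Comparison with an exponential then gives, for a small fixed $\delta>0$,

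$$B+(1-A)+|A'|\le Ce^{\delta(x-x_*)}\qquad(x\le x_*).\tag{20}$$

Set $d=\beta'/\beta-u'/u$. Both terms tend to $\sqrt{g_--1+\lambda^2}$ at $-\infty$, since they are bounded solutions of Riccati equations and are positive there. Equations (7) and (17) give

$$d(x)=\int_{-\infty}^x\frac{u(y)\beta(y)}{u(x)\beta(x)}\,\left[Q-g(1-P)\right](y)\,dy.\tag{21}$$

As long as $|d|\le\delta/4$ on $(-\infty,x]$, Eq. (19) implies

$$\frac{u(y)}{u(x)},\ \frac{\beta(y)}{\beta(x)}\le\frac{\ell-y}{\ell-x}\,e^{\delta(x-y)/4}\qquad(y\le x).\tag{22}$$

We insert (20) and (22) into (21) and use continuity in $x$. For each $\eta>0$, this gives constants $C_\eta$ and $R_\eta$ such that

$$|d(x)|\le C_\eta e^{\delta(x-x_*)}<\delta/4\qquad\text{for }x\le\min(x_*-R_\eta,\ \ell-\eta).\tag{23}$$

Fix $\eta$ so small that (19) and (b) imply $d(\ell-\eta)>\delta/4$. Then (23) cannot apply at $\ell-\eta$, and consequently $x_*\le\ell+C$.

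#### 2. The core

We first show that $B(x_*)$ is bounded away from zero. Move the origin to $x_*$. The coupling then converges either to a translate of $g$ or to the constant $g_+$; call the limit $\hat g$.

If $B(0)\to0$, then $(A,B)\to(1,0)$ locally, by (b) and (d). Hence $\beta/\beta(0)$ tends to a positive solution of

$$\hat\beta''=(\hat g-g_+)\hat\beta,\qquad\hat\beta'(0)=-3\lambda/5.$$

If $\hat g$ is constant, $\hat\beta$ is linear and cannot stay positive. Otherwise $\hat\beta$ is convex, and it increases far to the left, where $z\ge v$. This contradicts $\hat\beta'(0)<0$.

Next suppose that $\ell-x_*\to\infty$. The limiting solution is positive and has $1-\hat g\le\lambda^2$. It satisfies the two conditions on $z$ in (8). By (19), (20) and (23), it also has $z\ge\lambda-Ce^{\delta x}$ near $-\infty$, and hence $k\le\lambda+Ce^{\delta x}$.

Where $k>\lambda$, the bracket in Eq. (9) is at most

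$$\lambda^2P^2-2\lambda k+\frac{k^2}{P}=\lambda^2\frac{(P-1)(P^2+P-1)}{P}+(k-\lambda)\left(\frac{k+\lambda}{P}-2\lambda\right).$$

Near $-\infty$, the first term is nonpositive and the second is at most $Ce^{\delta x}(k-\lambda)$. Gronwall's inequality from $-\infty$ gives $k\le\lambda$ there. The limit thus satisfies all of (8), which Sec. III A rules out. Therefore $|x_*-\ell|\le C$.

In particular, $g(x_*)\to g_+$. For $x>x_*$, Eq. (5) permits no local minimum of $B$ with $Q<1-g(x_*)$. So $B$ is uniformly bounded below on $[x_*,\infty)$. Applying (d) to limits of translates gives the assertion for $x\ge\ell+R$. The assertion for $x\le\ell-R$ follows from (20).

### B. Uniqueness and exponential stability

#### 1. The limiting front

Now place the origin at $\ell$, and call any limit of DWs a front. A front solves Eq. (5) with $g\equiv g_+$ and connects $(1,0)$ to $(a,a)$. Since $u'/u\to1/x$, Eq. (23) gives

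$$B'/B=\lambda+1/x+O(e^{\delta x})\qquad(x\to-\infty).\tag{24}$$

As in (d), we have $\sup Q+g_+\inf P\le1\le\inf P+g_+\sup Q$. These inequalities and the strong maximum principle give $Q<a^2\le P$.

For two fronts, or their translates, put $h=\ln(A_1/A_2)$ and $f=\ln(B_2/B_1)$. Then

$$h''+b_1h'=P_2E(h)-g_+Q_1E(f),\qquad f''+b_2f'=Q_1E(f)-g_+P_2E(h),\tag{25}$$

where $b_1,b_2$ are bounded and $E(y)=e^{2y}-1$. The linearized equations have the same form, with $E(y)=2y$, $h=\phi/A$ and $f=\psi/B$.

Choose $R$ such that $g_+^2\sup_{x\ge R}P_2<\inf_{x\ge R}Q_1$. For two fronts, and for bounded solutions of the linearized equations, we have the following comparison property.

**(e)** *If $f\ge0$ for $x\le R$, then $h\ge0$, and either $f>0$ everywhere or $f\equiv0$.*

To prove it, let $h_0=\min(0,\inf h)$ and $f_0=\min(0,\inf f)$. The maximum principle gives

$$|E(h_0)|\le g_+|E(f_0)|,\qquad|E(f_0)|\le g_+\sup_{x\ge R}(P_2/Q_1)\,|E(h_0)|.$$

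Thus $h_0=f_0=0$, and the strong maximum principle gives the alternative.

For two fronts consider $f_\xi(x)=\ln[B_2(x+\xi)/B_1(x)]$. The set of $\xi>0$ for which $f_\xi\ge0$ on $x\le R$ is closed in $(0,\infty)$. It contains all large $\xi$, by (24) and because $\sup_{x\le R}B_1<a$.

This set is also open. By (24), $f_\xi'<0$ near $-\infty$, locally uniformly in $\xi$. So the infimum of $f_\xi$ over $x\le R$ is attained in a fixed compact interval, and (e) makes it positive.

The set is therefore all of $(0,\infty)$. Letting $\xi\to0$ and exchanging the two fronts, we conclude that the front is unique.

#### 2. Exclusion of a second wall and of a zero mode

Write $U=U_{\min}$. Suppose that, along a sequence $c\downarrow c_{\rm crit}$, there is a second DW $U^\sharp$. Let $(\phi,\psi)$ be proportional to $(A-A^\sharp,B^\sharp-B)\ge0$. If instead $\mathcal L$ has a zero mode, let $(\phi,\psi)$ be that positive mode and put $U^\sharp=U$. In both cases we normalize by $\sup\max(\phi,\psi)=1$.

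With $f=\psi/B$, the equations read

$$
\begin{gathered}
\phi''+v\phi'+\left(1-P-AA^\sharp-P^\sharp-gQ\right)\phi=-gA^\sharp(B+B^\sharp)\psi,\\
(\beta^2f')'=\beta\beta^\sharp\left[(B+B^\sharp)\psi-g(A+A^\sharp)\phi\right].
\end{gathered}\tag{26}
$$

For $x\le-R$ with $R$ large, the first equation and (20) give $\phi\le Ce^{\delta x}$. The quantity $\beta^2f'=e^{-vx}(B\psi'-B'\psi)$ vanishes at $-\infty$, because $z\ge v$ there. By (23), $\beta^\sharp/\beta$ is uniformly bounded for $x\le-R$. Integrating the second equation and using (22), we find

$$|f'|\le Ce^{\delta x}\qquad(x\le-R).$$

Thus $\phi$ and $\psi$ are uniformly small far to the left. The negative row sums prevent their maximum from lying far to the right. They therefore converge to a nonzero solution of the equations linearized about the unique front.

In this limit, $h=\phi/A$ and $f$ are bounded and nonnegative. If $f\equiv0$, Eq. (25) would give $h\equiv0$. Hence $f>0$ by (e), and $f=f(-\infty)+O(e^{\delta x})$.

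Translation invariance supplies another bounded solution, $(-A'/A,B'/B)$. By (24), as $x\to-\infty$ the ratio $B'/(Bf)$ either tends to $+\infty$ or approaches its limit from below. Its infimum $K$ over $x\le R$ is therefore attained. Applying (e) to $(-A'/A-Kh,\ B'/B-Kf)$ gives $B'/B\equiv Kf$. This contradicts the $1/x$ term in (24).

Near the threshold the DW is therefore unique. By Theorem 2 and the absence of a zero mode, the spectrum of $\mathcal L$ lies in ${\rm Re}\,\mu\le{\rm const}<0$. For a sectorial operator with a smooth nonlinearity, this implies exponential nonlinear stability [14]. The proof of Theorem 3 is complete.

## VI. Conclusions

The threshold $c_{\rm crit}=-2\sqrt{1-g_+}$ is exact. It depends neither on the shape of the monotone inhomogeneity nor on the coupling on the single-mode side. The selected DW remains spectrally stable over the whole subcritical range, and it disappears by moving to infinity.

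On the infinite line this excludes the Hopf bifurcation that Ref. [2] inferred from simulations on a ring. The observed fluctuations may instead be amplified numerical noise, a mechanism also discussed there. For $g_\pm=1\mp0.1$ and the reported onset $c=-0.62$, Eq. (18) gives $\ell\approx48$, so the spatial gain $e^{\lambda\ell}$ is about $3\times10^6$. This interpretation is not part of what we have proved.

Our nonexistence result concerns DWs in the sense of (3). Stationary states in which $B$ overtakes $A$, or in which an amplitude changes sign, are not excluded beyond the threshold. Other open questions are uniqueness and the absence of a zero mode far from $c_{\rm crit}$, the case $c>0$, and the effect of dispersion.
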